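# Spheres, width and local time of Markov branching trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haas and Miermont found the scaling limits of Markov branching trees of height $n^\gamma$. Pagnard found the volume growth of balls in their infinite local limits. We determine the sizes of the individual spheres. For $0<\gamma<1$, under hypotheses on the first split, we prove a local limit theorem for the depth of a random vertex, uniform convergence of the profile of the finite and the infinite tree, and convergence of the width with all moments. For bounded degrees we then prove a local, fractional analogue of the Ray–Knight theorem: near a given height, the limiting profile is a fractional Gaussian process of Hurst index $(1-\gamma)/(2\gamma)$, with variance proportional to the profile itself. The results apply to beta-splitting trees, Ford's trees, $k$-ary growing trees and cut-trees of Cayley trees. They also give a phase transition for the width of the alpha-gamma model.

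## 1. Introduction and results

### 1.1 The model and what was known

For each $n\ge1$ let $\Lambda^n=(\Lambda_1\ge\Lambda_2\ge\cdots)$ be a random integer partition, padded with zeros. The root of the Markov branching tree $T_n$ has size $n$. Independently for each vertex of size $m$, the sizes of its children are the positive parts of a copy of $\Lambda^m$. We treat the two usual conventions together.

* In the *vertex model*, $\Lambda^n$ has sum $n-1$ and all vertices are *counted*.
* In the *leaf model*, $\Lambda^n$ has sum $n$ for $n\ge2$, $\Lambda^1\in\{\varnothing,(1)\}$, and $P(\Lambda^n_1=n)<1$. Only leaves are counted.

Write $n_v$ for the size of a vertex $v$ and $|v|$ for its height. Put
$$K_n=n-\Lambda^n_1,\qquad Z_n(k)=\#\{\text{counted }v\in T_n:|v|=k\},\qquad W_n=\max_kZ_n(k).$$
The function $Z_n$ on $\mathbb Z$ is the *profile* and $W_n$ is the *width*.

Fix $\gamma\in(0,1)$. Let $\nu\ne0$ be a measure on non-increasing sequences $\mathbf s\neq(1,0,\dots)$ of sum $1$, with $\int(1-s_1)\,d\nu<\infty$. The Haas–Miermont hypothesis is:

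**(S)** $n^{\gamma-1}E[K_nF(\Lambda^n/n)]\to\int(1-s_1)F\,d\nu$ for all bounded continuous $F$.

Under (S), $n^{-\gamma}T_n$ with its uniform measure converges in law, in the Gromov–Hausdorff–Prokhorov sense, to the $(\gamma,\nu)$-fragmentation tree $(\mathcal T,\mu)$. Every moment of $n^{-\gamma}\,\mathrm{height}(T_n)$ is bounded [HM12, Theorems 5, 6, Lemma 33 and §4.5].

Pagnard [Pa] added the following hypothesis.

**(I)** $(\Lambda^n_2,\Lambda^n_3,\dots)$ converges in law to a finite partition $\Lambda^*$. Moreover $R\,EF(\Lambda^*/R^{1/\gamma})\to\int F\,dI$ for an immigration measure $I$ and all continuous $0\le F\le1\wedge\|\cdot\|_1$.

He proved that $T_n$ then converges locally to a tree $T_\infty$. This is an infinite spine with i.i.d. bushes attached, each made of independent Markov branching trees with sizes distributed as $\Lambda^*$. With distances divided by $R$ and masses by $R^{1/\gamma}$, the tree $T_\infty$ and the volumes of its balls converge to those of a fragmentation tree with immigration $\mathcal T^I$ [Pa, §§2, 4].

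These theorems control sums of $Z_n(k)$ over macroscopic ranges of $k$. They do not give the size of one generation, or the order of the width.

For conditioned Galton–Watson trees, convergence of the profile was conjectured by Aldous [Al91]. It was proved by Drmota and Gittenberger [DG97], and by Kersting [Ke] in the stable case. It is also known for Pólya trees [DG10] and trees with prescribed degrees [AU]. These proofs use generating functions or a breadth-first random walk, neither of which is available in general.

For Markov branching trees, the depth of a random vertex was known to converge in law [HM11, HM12]; see [CMS] for recent work on beta-splitting. In the continuum, Haas [Ha] and Ged [Ge] gave conditions for the height measure to have a density, and approximated that density by small fragments. For the Brownian tree the density solves a Ray–Knight stochastic differential equation [Pi]. Bertoin, Curien and Riera [BCR] ask whether a similar Markovian structure exists more generally.

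### 1.2 Hypotheses

The first two hypotheses play the roles of aperiodicity and of the domain-of-attraction condition in Gnedenko's local limit theorem.

**(A)** $K_n$ converges in law to a finite variable $K_*$, whose law is not carried by one residue class modulo any $d\ge2$.

**(M)** $k^\gamma P(K_n>k)\to c_0\in(0,\infty)$ as $k\to\infty$ and $n/k\to\infty$.

The other two hypotheses concern vertices of large degree. **Both follow from (M) when the degrees are bounded**, and (B) implies (D); see §2.

**(D)** For some $\theta\in(0,1-\gamma)$, $\;E\sum_{i\ge2}(\Lambda_i^n/n)^{1-\theta}\le Cn^{-\gamma}$.

**(B)** For some $b\in(0,1-\gamma)$, the variable $\Theta_n=\sum_{i\ge2}(\Lambda^n_i/K_n)^b$ satisfies $E[\Theta_n^r;K_n\ge k]\le C_rk^{-\gamma}$ for all $n,k,r\ge1$.

### 1.3 New results

Let $L^n_t=n^{\gamma-1}Z_n(n^\gamma t)$ for $t\in\mathbb R$, where $Z_n$ is interpolated linearly. The *height measure* of a measured tree is the image of its measure under the distance to the root.

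**Theorem 1 (single generations).** Assume (S), (A), (M) and (D).

1. The height of a $\mu$-random point of $\mathcal T$ has a continuous density $f$. The depth $D_n$ of a uniform counted vertex satisfies
$$\sup_k\big|n^\gamma P(D_n=k)-f(k/n^\gamma)\big|\to0.$$
2. The height measure of $\mathcal T$ has a density $L$, and $L^n\to L$ in finite-dimensional distributions, jointly with $n^{-\gamma}T_n\to\mathcal T$.

**Theorem 2 (profile, width and spheres).** Assume (S), (A), (M) and (B).

1. $L$ has a continuous version, and the joint convergence in law above holds with the uniform norm for $L^n$. In particular
$$n^{\gamma-1}W_n\longrightarrow\max_tL_t$$
in law and with all positive moments.
2. Suppose (I) also holds, and let $Z_\infty$ be the profile of $T_\infty$. Then the height measure of $\mathcal T^I$ has a continuous density $L^I$, and
$$\big(R^{1-1/\gamma}Z_\infty(Rt)\big)_{t\ge0}\longrightarrow L^I$$
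in law, locally uniformly and jointly with the rescaled tree.

We call $L$ the *local time* of $\mathcal T$. Set
$$H=\frac{1-\gamma}{2\gamma}.$$

**Theorem 3 (fractional Ray–Knight theorem).** Assume (S), (A), (M) and bounded degrees. There is a constant $\kappa=\kappa(\gamma,\nu)\in(0,\infty)$ with the following properties.

1. Let finitely many reals $a_j,y_j$ satisfy $\sum_ja_jy_j^m=0$ for all integers $0\le m\le H$. For every $t>0$, as $\varepsilon\downarrow0$,
$$\Big(L_t,\ \varepsilon^{-H}\sum_ja_jL_{t+\varepsilon y_j}\Big)\Longrightarrow\big(L_t,\ \sigma\sqrt{L_t}\,\mathcal N\big),\qquad \sigma^2=\kappa\int_{\mathbb R}\Big|\sum_ja_je^{i\omega y_j}\Big|^2\frac{d\omega}{|\omega|^{1/\gamma}},$$
where $\mathcal N$ is an independent standard normal variable.
2. Almost surely, $L$ is of class $C^a$ for every $a<H$. For $a>H$ it is not $C^a$ on any open interval on which it is not identically zero. It is $C^1$ if and only if $\gamma<1/3$.
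3. If $\gamma\ge1/3$ and $\gamma\ne1/2$, then $L$ is not a semimartingale.

For $\gamma>1/3$, part 1 says that $\varepsilon^{-H}(L_{t+\varepsilon y}-L_t)$ converges in finite-dimensional distributions to a constant times $\sqrt{L_t}\,B^H_y$, where $B^H$ is an independent fractional Brownian motion. Part 3 bears on the question in [BCR]: in that range of $\gamma$, no Itô equation describes the local time.

**Theorem 4 (examples).** Theorems 1–3 apply to the following families.

* Every sampling-consistent family given by a measure $\nu$ with boundedly many fragments and $\nu(1-s_1>x)\sim cx^{-\gamma}$ as $x\downarrow0$. This includes Aldous's beta-splitting trees [Al96] for $-2<\beta<-1$, with $\gamma=-1-\beta$, and Ford's trees for $0<\alpha<1$, with $\gamma=\alpha$.
* The $k$-ary growing trees, counted by internal vertices, with $\gamma=1/k$.
* The cut-trees of Cayley trees, with $\gamma=1/2$.

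For the alpha-gamma model with $0<\gamma<\alpha<1$, Theorem 1 always applies. Theorem 2 applies if $\alpha+\gamma<1$, whereas $n^{\gamma-1}W_n\to\infty$ in probability if $\alpha+\gamma>1$.

Hypothesis (I) is verified in [Pa, §5] for all the named models. To my knowledge, the profile and width limits are new for each of them, apart from the parameters at which they are Galton–Watson trees.

The alpha-gamma model shows that the threshold $1-\gamma$ in (B) cannot be raised. Aperiodicity is needed too. In a binary leaf model, round the splits so that sizes $\equiv1\pmod3$ have children of sizes $\equiv2$, and conversely. This preserves (S), (M) and (B), but all leaves of $T_{3m+1}$ then have even height. I do not claim that (M) is necessary.

**Method.** A coupling at every scale gives Hölder regularity of the law of the depth (§2). A martingale decomposition by dyadic sizes transfers this to the random profile (§§3–4). Wiener's Tauberian theorem identifies the quadratic variation that governs small increments of $L$ (§5). Passing from regularity and weak convergence to a local limit theorem is a familiar strategy; see for example [BH].

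Constants $c,C>0$ may change from line to line and may depend on a moment order $p$. We write $e_m(k)=\exp(-c|k|/m^\gamma)$, with the same convention for $c$. "Dyadic" means a power of $2$.

## 2. The law of the depth

By (M), monotonicity in $k$, and $EK_n>0$,
$$P(K_n\ge k)\le Ck^{-\gamma},\qquad cn^{1-\gamma}\le EK_n\le Cn^{1-\gamma}\qquad(n,k\ge1).\tag{1}$$
With bounded degrees, $\Theta_n$ is bounded and (B) follows. If $1-\theta>\max(b,\gamma)$, then $\sum_{i\ge2}\Lambda_i^{1-\theta}\le\Theta_nK_n^{1-\theta}$. Summing the tail bound in (B) then gives (D).

In the rest of this section assume (A), (M) and (D). List the sizes of the ancestors of a uniform counted vertex, from the root to the vertex itself, followed by zeros. This is a non-increasing Markov chain $X$ with
$$P_n(X_1=m)=\frac mn\,E\#\{i:\Lambda^n_i=m\}\qquad(m\ge1).$$
Its absorption time $\zeta$ at $0$ equals $D_n+1$. Put $u_n(k)=P_n(\zeta=k)$, so that $u_0=\mathbf 1_{\{0\}}$.

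The first jump $J_n=n-X_1$ is at least $K_n$, and $P(J_n\ne K_n)\le EK_n/n\le Cn^{-\gamma}$. Hence (A), (M) and (1) also hold for $J_n$. We need three further estimates:
$$P_n(X_1\le m)\le Cn^{-\gamma}(m/n)^\theta\qquad(1\le m\le n/4),\tag{2}$$
$$P_n(\zeta>k)\le Ce_n(k)\qquad(k\ge0),\tag{3}$$
$$E_n(n-X_r)^q\le C_qr^{q/\gamma}\qquad(0<q<\gamma).\tag{4}$$

For (2), the left side is at most $n^{-1}+n^{-1}E\sum_i\Lambda_i\mathbf 1_{\Lambda_i\le m}$. If $\Lambda_1\le m$, the other parts sum to at least $\Lambda_1$. So the sum is always at most $2m^\theta\sum_{i\ge2}\Lambda_i^{1-\theta}$, and (D) applies.

For (3), concavity and (1) give $E_n[n^\gamma-X_1^\gamma]\ge c$. Thus $E_m\zeta\le Cn^\gamma$ for all $m\le n$. Markov's inequality and the Markov property give the exponential tail.

For (4), truncate each jump at $k$. Markov's inequality and (1) give $P_n(n-X_r\ge k)\le Crk^{-\gamma}$, and we integrate this tail.

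**Lemma 5.** There are $\delta\in(0,\gamma/8]$, $\epsilon\in(0,1)$, $c>0$ and an integer $r_0$ with the following property. If $1\le d=|x-y|\le\epsilon\min(x,y)$, then for some $r\in\{1,r_0\}$ one can couple $r$ steps of chains $X,Y$ started at $x,y$ so that
$$E|X_r-Y_r|^\delta\le d^\delta-c\,d^{\delta-\gamma}.$$

*Proof.* Suppose $x>y$.

*Large $d$.* In any one-step coupling, $|X_1-Y_1|\le d+\max(J_x,J_y)$. By (1),
$$E\big(|X_1-Y_1|^\delta-d^\delta\big)_+\le Cd^\delta\int_0^\infty\delta(1+z)^{\delta-1}(zd)^{-\gamma}dz\le C_1\delta\,d^{\delta-\gamma},$$
where $C_1$ does not depend on $\delta\le\gamma/8$. Put $c_1=c_0\gamma/10$. Fix $\delta$ with $C_1\delta\le c_1/4$, and then an integer $Q$ with $Q^{-\delta}\le1/2$.

Divide $[y-2d,y-d)$ into $Q$ equal intervals. Reaching them requires a jump between $d$ and $3d$. By (M), each chain lands in each interval with probability at least $c_1d^{-\gamma}/Q$, provided that $d\ge d_0$ and $\epsilon$ is small. Here $d_0$ and $\epsilon$ depend on $Q$, but $c_1$ does not.

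Couple the chains to land in a common interval with probability at least $c_1d^{-\gamma}$. On that event $|X_1-Y_1|^\delta\le d^\delta/2$. The claim follows with $r=1$ and $c=c_1/4$.

*The case $d<d_0$.* Let $S_r$ be a sum of $r$ independent copies of $K_*$. By aperiodicity, the laws of $S_r$ and $S_r+d$ are within total variation distance $Cd/\sqrt r$ (Mineka's coupling; see [Li]). For fixed $r$, (A) shows that the laws of $x-X_r$ and $y-Y_r$ converge in total variation to that of $S_r$ as $y\to\infty$.

So for $y\ge y_0(r)$ we can arrange $P(X_r\ne Y_r)\le Cr^{-1/2}$, with $C$ independent of $r$. Cauchy–Schwarz and (4) give
$$E|X_r-Y_r|^\delta\le Cr^{-1/4+\delta/\gamma}.$$
For a large $r=r_0$ this is at most $\frac12\le d^\delta-\frac12d^{\delta-\gamma}$. Finally, decrease $\epsilon$ so that $\epsilon y\ge1$ forces $y\ge y_0(r_0)$. ∎

**Lemma 6.** Let $\tau=\inf\{t:X_t\le n/2\}$. Under $P_n$, for integers $h\ge1$, the laws of $(\tau,X_\tau)$ and $(\tau+h,X_\tau)$ are within total variation distance $C(h/n^\gamma)^{\delta/\gamma}$.

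*Proof.* Let $\mathcal H_y$ be the law of $(\tau,X_\tau)$ under $P_y$, with the threshold $n/2$ fixed. We first show that
$$\|\mathcal H_n-\mathcal H_{n-d}\|_{TV}\le C(d/n)^\delta.\tag{5}$$
We may assume $d\le\epsilon n/4$. Apply Lemma 5 repeatedly. Stop at the end of the first block after which $X=Y$, or $|X-Y|>\epsilon n/2$, or $\min(X,Y)\le n/2$. The length of each block is chosen before the block is run, so both marginal chains have the correct law.

Let $G$ be the number of blocks and $d'$ the final distance. Optional stopping gives
$$E(d')^\delta+cn^{\delta-\gamma}EG\le d^\delta.$$
Hence $P(d'>\epsilon n/2)\le C(d/n)^\delta$. In one block each chain decreases by at most $Cn^{1-\gamma}$ on average. Both start at or above $3n/4$, so the probability that one has reached $[0,n/2]$ is at most $Cn^{-\gamma}EG\le C(d/n)^\delta$. Outside these events the chains meet above $n/2$, and we let them continue together. This proves (5).

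Now apply the Markov property at time $h$. The distance in the lemma is at most
$$P_n(X_h\le n/2)+E_n\|\mathcal H_n-\mathcal H_{X_h}\|_{TV}\le CE_n\big((n-X_h)/n\big)^\delta.$$
Estimate (4) finishes the proof. ∎

**Proposition 7.** For every sufficiently small $\chi>0$, all $n,h\ge1$ and all $k\in\mathbb Z$,
$$u_n(k)\le Cn^{-\gamma}e_n(k),\qquad|u_n(k+h)-u_n(k)|\le Cn^{-\gamma}(h/n^\gamma)^\chi\big(e_n(k)+e_n(k+h)\big).$$

*Proof.* Put $A_n=\max_{0\le m\le n}(m\vee1)^\gamma\|u_m\|_\infty$. We prove the estimates with a factor $A_n$, and then show that $A_n$ is bounded.

*Step 1: an envelope.* Let $A'=\max_{m\le n}\sup_kk\,u_m(k)$, which is finite. The Markov property at time $\lfloor k/2\rfloor$ and (3) give
$$k\,u_m(k)\le2A'P_m(\zeta>k/2)\le CA'e_m(k)\qquad(k\ge1,\ 1\le m\le n).$$
For a large constant $R$, this is at most $A'/2$ when $k>Rm^\gamma$. For $k\le Rm^\gamma$ we have $k\,u_m(k)\le RA_n$. Hence $A'\le RA_n$, and
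$$u_m(k)\le CA_nm^{-\gamma}e_m(k)\qquad(1\le m\le n).\tag{6}$$
In particular $\sum_k\max_{m\in\mathcal I}u_m(k)\le CA_n$ whenever $\mathcal I=\{0\}$ or $\mathcal I\subset[2^j,2^{j+1})\cap[1,n]$.

*Step 2: jumps to small sizes.* Let $1/n\le\rho\le1/8$, and split $[0,\rho n]$ into such sets $\mathcal I$. By (2), for every $t$,
$$P_n(\tau=t,X_\tau\in\mathcal I)\le Cn^{-\gamma}\big((1\vee\max\mathcal I)/n\big)^\theta.$$
Sum first over $t$, using Step 1, and then over $\mathcal I$. This gives, for all $k$,
$$E_n[u_{X_\tau}(k-\tau);X_\tau\le\rho n]\le CA_nn^{-\gamma}\rho^\theta.$$

*Step 3: regularity.* We have $u_n(k)=E_nu_{X_\tau}(k-\tau)$. On $\{X_\tau>\rho n\}$ the integrand is at most $A_n(\rho n)^{-\gamma}$. With $w=h/n^\gamma\le1$, Lemma 6 and Step 2 give
$$|u_n(k)-u_n(k-h)|\le CA_nn^{-\gamma}\big(\rho^{-\gamma}w^{\delta/\gamma}+\rho^\theta\big).$$
Take $\rho=w^{\delta/(2\gamma)}/8$, which is admissible for $n\ge64$. Then, for some $\chi_0>0$,
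$$|u_n(k)-u_n(k-h)|\le CA_nn^{-\gamma}(h/n^\gamma)^{\chi_0}.\tag{7}$$

*Step 4: closing the estimate.* Average (7) over $0\le h\le\epsilon'n^\gamma$ and use $\sum_ku_n(k)=1$. This gives
$$n^\gamma\|u_n\|_\infty\le1/\epsilon'+C(\epsilon')^{\chi_0}A_n.$$
Choose $\epsilon'$ with $C(\epsilon')^{\chi_0}\le1/2$. Then $A_n\le\max(A_{n-1},2/\epsilon')$ for $n\ge64$, so $A_n$ is bounded.

The first assertion is now (6). The second follows by taking the geometric mean of the bounds (6) and (7). When $h>n^\gamma$ or $n<64$, it follows from (6) alone. ∎

## 3. Moments of the profile

Let $z_m(k)=EZ_m(k)=m\,u_m(k+1)$. Put $\eta=1-\gamma-\gamma\chi$ and $\nabla_hg(k)=g(k+h)-g(k)$. Proposition 7 reads
$$z_m(k)\le Cm^{1-\gamma}e_m(k),\qquad|\nabla_hz_m(k)|\le Ch^\chi m^\eta\big(e_m(k)+e_m(k+h)\big).\tag{8}$$

**Proposition 8.** Under (A), (M) and (D), there are $p>1$ and $\chi>0$ such that
$$\|Z_n(k)\|_p\le Cn^{1-\gamma},\qquad\|\nabla_hZ_n(k)\|_p\le Cn^{1-\gamma}(h/n^\gamma)^\chi$$
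for all $n,h\ge1$ and $k\in\mathbb Z$. Under (B), this holds for every $p<\infty$, with $\chi$ independent of $p$.

### 3.1 Runs

For dyadic $N\ge1$, a vertex has *class* $N$ if its size lies in $[N,2N)$. A *head* is the root, or a vertex whose class differs from its parent's. Only the largest child of a vertex can have the same class as that vertex. So the descendants of a head $v$ within its class form a path, the *run* of $v$.

Let $\tau_v$ be the number of vertices in this run. Let $\mathcal O(v)$ be the set of children of run vertices that lie outside the run, and put $d_w=|w|-|v|$. Define
$$\xi_v(k)=\#\{\text{counted }w\text{ in the run}:d_w=k\}+\sum_{w\in\mathcal O(v)}z_{n_w}(k-d_w)-z_{n_v}(k).$$
The runs partition the tree, and each head other than the root lies in exactly one set $\mathcal O(v)$. Therefore
$$Z_n(k)=z_n(k)+\sum_{\text{heads }v}\xi_v(k-|v|).\tag{9}$$

Let $\mathcal G_N$ be generated by the splits of all vertices of class larger than $N$. It determines the heads of class $N$. By the branching property, their functions $\xi_v$ are independent and centred given $\mathcal G_N$.

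**Lemma 9.** Under (D) there are $p\in(1,2)$ and $b<1-\gamma$ with the following property. If $\eta>b$, then for a head $v$ of class $N$, conditionally on $\mathcal G_N$,
$$\|\xi_v(k)\|_p\le CN^{1-\gamma}e_N(k),\qquad\|\nabla_h\xi_v(k)\|_p\le Ch^\chi N^\eta\big(e_N(k)+e_N(k+h)\big).$$
Under (B), this holds for every $p$, with the exponent $b$ from (B).

*Proof.* By (8), it is enough to prove $\|R(k)\|_p\le CN^ae_N(k)$ for $a\in\{\eta,1-\gamma\}$, where
$$R(k)=\mathbf 1_{0\le k<\tau_v}+\sum_{w\in\mathcal O(v)}n_w^a\,e_{n_w}(k-d_w).$$
Call every child except the largest a *side child*. The set $\mathcal O(v)$ consists of side children and at most one other vertex, which contributes at most $N^a$.

Fix a dyadic $m\le N$ and a window of $\lceil m^\gamma\rceil$ consecutive heights. Let $\mathcal C$ count the side children of the run that lie in this window and have size in $[m,2m)$. We claim that, for some $p'>p$,
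$$\|\mathcal C\|_{p'}\le C(N/m)^b.\tag{10}$$
Let $Q_t$ be the contribution to $\mathcal C$ of the split at height $t$.

Under (B), we have $Q_t\le\Theta\,(2N/m)^b\mathbf 1_{K\ge m}$, where $K,\Theta$ refer to that split. Given the earlier splits,
$$EQ_t^r\le C_rm^{-\gamma}(N/m)^{br}.$$
For any integer $p'$, expand $(\sum_tQ_t)^{p'}$ and condition successively. There are $O(m^{\gamma l})$ terms involving exactly $l$ distinct heights. Each has expectation at most $Cm^{-\gamma l}(N/m)^{bp'}$. This proves (10).

Under (D), $EQ_t\le CN^{-\gamma}(N/m)^{1-\theta}$, so $E\mathcal C\le C(N/m)^{1-\gamma-\theta}$. Also $\mathcal C\le2N/m$, since the subtrees counted are disjoint. Hence (10) holds with $b=1-(\gamma+\theta)/p'$. This is less than $1-\gamma$ if $p'\in(1,2)$ is close to $1$. Take any $p\in(1,p')$.

Now sum (10) over the windows with their exponential weights, and then over $m$:
$$\|R(k)\|_{p'}\le CN^a+C\sum_{m\le N\text{ dyadic}}m^a(N/m)^b\le CN^a.\tag{11}$$

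It remains to gain the factor $e_N(k)$. By (1), each step of the run lowers the size by at least $cN^{1-\gamma}$ on average. As for (3), this gives $P(\tau_v>t)\le Ce_N(t)$. On the event $\{0\le k<2\tau_v\}$, use this tail bound, (11) and Hölder's inequality.

On the complementary event, $|k-d_w|\ge|k|/2$ for all $w\in\mathcal O(v)$. Half of the exponent in each $e_{n_w}(k-d_w)$ then supplies the factor $e_N(k)$, and (11) applies to what remains. ∎

### 3.2 Proof of Proposition 8

Let $q=\min(p,2)$, and choose $\chi$ so small that $\eta>\max(b,(1-\gamma)/q)$. Put $M_r=\sup_k\|Z_n(k)\|_r$. By (8), $M_1\le Cn^{1-\gamma}$.

We first bound the number of heads of class $N$ near a given height. By (3), for each such head, a fixed fraction of the total mass of $z_{n_v}$ lies in $[0,CN^\gamma]$. The subtrees of these heads are disjoint. Hence
$$N\sum_{v\text{ head of class }N}e_N(k-|v|)\le C\sum_ie_N(k-i)\,E[Z_n(i)\mid\mathcal G_N].$$
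By the inequalities of Minkowski and Jensen, for $r\ge1$,
$$\Big\|\sum_{v\text{ head of class }N}e_N(k-|v|)\Big\|_r\le CN^{\gamma-1}M_r.\tag{12}$$

For independent centred variables, the Marcinkiewicz–Zygmund inequality gives $\|\sum Y_i\|_p^q\le C_p\sum\|Y_i\|_p^q$. Apply it given $\mathcal G_N$ to the part $S_N(k)$ of the sum (9) that comes from class $N$. Lemma 9 and (12) give
$$\|S_N(k)\|_p\le CN^{1-\gamma}\big(N^{\gamma-1}M_{p/q}\big)^{1/q},\qquad\|\nabla_hS_N(k)\|_p\le Ch^\chi N^\eta\big(N^{\gamma-1}M_{p/q}\big)^{1/q}.$$
The total power of $N$ is positive in both bounds. Summing the first over dyadic $N\le n$ gives
$$M_p\le Cn^{1-\gamma}\Big(1+\big(n^{\gamma-1}M_{p/q}\big)^{1/q}\Big).$$
This proves $M_p\le Cn^{1-\gamma}$, directly if $p\le2$ and by induction over $p=2,4,8,\dots$ under (B). Summing the second bound then gives $\|\nabla_hZ_n(k)\|_p\le Ch^\chi n^\eta$. ∎

## 4. Proofs of Theorems 1 and 2

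Let $\lambda$ be the height measure of $\mathcal T$. By the Haas–Miermont theorem, $L^n_t\,dt\to\lambda$ in law, jointly with the trees.

**Theorem 1.** By Proposition 7, the functions $t\mapsto EL^n_t$ are equicontinuous and bounded by $Ce^{-c|t|}$. Every subsequential uniform limit is a density of $E\lambda$. This proves part 1, and also shows that $f(t)\le Ce^{-ct}$.

By Proposition 8, $\|L^n_t-L^n_s\|_1\le C|t-s|^\chi$. So $L^n_t$ is within $C\varepsilon^\chi$ in $L^1$ of its average over $[t,t+\varepsilon]$. Since $\lambda$ almost surely does not charge a given point, these averages converge jointly to $\varepsilon^{-1}\lambda([t,t+\varepsilon])$.

By Fatou's lemma, the latter variables are Cauchy in $L^1$ as $\varepsilon\to0$, uniformly in $t$. A measurable version $L_t$ of their limit is a density of $\lambda$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves part 2.

**Theorem 2, part 1.** Now $\|L^n_t-L^n_s\|_p\le C_p|t-s|^\chi$ for every $p$. Kolmogorov's criterion gives tightness on compact intervals. It also bounds $\|\sup_{[j,j+1]}L^n\|_p$ uniformly in $j$ and $n$.

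The rescaled heights have bounded moments of every order. So tightness holds for the uniform norm on $\mathbb R$. By Cauchy–Schwarz and a sum over $j$, every moment of $\sup L^n$ is bounded.

In any joint subsequential limit, the limit of $L^n$ is a continuous density of $\lambda$. It is therefore determined by $\mathcal T$. This proves part 1, and gives
$$EL_t=f(t),\qquad\sup_t\|L_t\|_p<\infty,\qquad\|L_t-L_s\|_p\le C_p|t-s|^\chi.\tag{13}$$

**Theorem 2, part 2.** By Fatou's lemma, the splits along the spine of $T_\infty$ satisfy (B) and the tail bound in (1). For these splits, $K$ denotes the sum of $\Lambda^*$, plus one in the vertex model.

For dyadic $N$, cut the spine at height $\lceil N^\gamma\rceil$ and delete every bush with $K>N$. Treat the remaining spine as a single run of class $N$, and the roots of the attached subtrees as heads. Include the spine's splits in all the conditioning $\sigma$-fields.

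Formula (9) then holds with $z_n$ replaced by the profile of the spine plus $\sum_wz_{n_w}(\cdot-|w|)$, where $w$ runs over those roots. The proof of (11) bounds this function by $CN^{1-\gamma}$ in every $L^p$, and its increments by $Ch^\chi N^\eta$. The argument of §3.2 now applies unchanged. So Proposition 8 holds for the truncated tree, with $N$ in place of $n$.

Fix $T$ and a large $M$, and choose $N$ between $MR^{1/\gamma}$ and $2MR^{1/\gamma}$. For fixed $M$, the rescaled truncated profiles are tight on $[0,T]$. They agree there with the true profiles, except with probability $O((T+1)M^{-\gamma})$. Hence the true profiles are tight. Pagnard's convergence of the tree and of the volumes of its balls identifies each limit as the continuous density of the height measure of $\mathcal T^I$. ∎

## 5. Proof of Theorem 3

By (S), (M) and the degree bound, $\nu$ is carried by sequences with at most $d$ nonzero terms, for some $d$. Moreover
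$$\bar\nu(x):=\nu(1-s_1>x)\sim c_0x^{-\gamma}\qquad(x\downarrow0).$$

Let $x_i(s)$ be the masses of the components of $\mathcal T$ above height $s$, and let $(\mathcal F_s)$ be their usual filtration. We use these standard properties [Be; HM12, §§1.4, 3].

* A fragment of mass $x$ splits into masses $x\mathbf s$ at rate $x^{-\gamma}\nu(d\mathbf s)$.
* Given $\mathcal F_s$, the components are independent copies of $\mathcal T$, with masses multiplied by $x_i(s)$ and distances by $x_i(s)^\gamma$.
* $f$ is the density of $\int_0^\infty e^{-\gamma\xi_r}dr$, where $\xi$ is a subordinator with Laplace exponent $\Phi(q)=\int(1-\sum_is_i^{1+q})\,d\nu$.

Put $f_x(u)=x^{1-\gamma}f(u/x^\gamma)$, which vanishes for $u\le0$. The second property gives
$$E[L_{s+u}\mid\mathcal F_s]=\sum_if_{x_i(s)}(u)\qquad(u>0).\tag{14}$$
Also, $L_s$ is $\mathcal F_{s-}$-measurable, since it is the left derivative of $1-\sum_ix_i(s)$.

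### 5.1 The mean profile

The next lemma uses the standard Mellin method for exponential functionals; compare [PS].

**Lemma 10.** The function $f$ is smooth on $(0,\infty)$, and $|f^{(j)}(t)|\le C_{j,a}t^{a-j}$ for every $j\ge0$ and every real $a<2H$. Its Mellin transform $\mathcal M(z)=\int_0^\infty f(t)t^{z-1}dt$ has no zero on $i\mathbb R$, and $\mathcal M(0)=\gamma\Phi'(0)$.

*Proof.* The Lévy measure $\Pi$ of $\xi$ has tail
$$\bar\Pi(y)=\int\sum_is_i\mathbf 1_{s_i<e^{-y}}\,d\nu.$$
This is $O(y^{-\gamma})$ near $0$. For $y\ge\log2$ it is at most $d\int\min(1-s_1,e^{-y})\,d\nu\le Ce^{-(1-\gamma)y}$.

Therefore $\Psi(z)=\Phi(\gamma z)/z$ is analytic on $\operatorname{Re}z>-2H$. On closed vertical strips in that half-plane, $|\Psi(z)|\le C(1+|z|)^{\gamma-1}$.

The moment recursion for exponential functionals [CPY] states that $\mathcal M(z)=\Psi(z)\mathcal M(z+1)$ for $\operatorname{Re}z>0$. By iteration, $\mathcal M$ extends analytically to $\operatorname{Re}z>-2H$ and decays faster than any power on vertical strips. Mellin inversion along $\operatorname{Re}z=-a$ gives the derivative bounds.

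For real $q\ne0$ we have $\operatorname{Re}\Phi(iq)=\int(1-\cos qy)\,\Pi(dy)>0$, because $\Pi$ charges arbitrarily small jumps. Also $\Psi(0)=\gamma\Phi'(0)>0$. By [BY], the exponential functional multiplied by a suitable independent positive variable $V$ is standard exponential. Thus $\mathcal M(1+iy)\,EV^{iy}=\Gamma(1+iy)\ne0$. The recursion now shows that $\mathcal M(iy)\neq0$. ∎

### 5.2 Counting small fragments

Let $\mathcal W$ be the Banach space of continuous functions on $(0,\infty)$ with
$$\|G\|_{\mathcal W}=\sum_{j\in\mathbb Z}\max_{[2^j,2^{j+1}]}|G|<\infty.$$
Define
$$U_{s,\ell}(G)=\sum_ix_i(s)^{1-\gamma}\,G(x_i(s)/\ell).$$
The idea of recovering $L$ from small fragments comes from [Ha]. We need the following fixed-height version.

**Lemma 11.** For $G\in\mathcal W$ and $1\le p<\infty$, we have $\|U_{s,\ell}(G)\|_p\le C_p\|G\|_{\mathcal W}$. As $s\to t$ and $\ell\to0$,
$$U_{s,\ell}(G)\longrightarrow\frac{L_t}{\Phi'(0)}\int_0^\infty G(x)\frac{dx}x\qquad\text{in }L^1.$$

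*Proof.* Let $G^0(x)=f(x^{-\gamma})$. By Lemma 10, $G^0\in\mathcal W$ and $\int G^0(x)\,dx/x=\Phi'(0)$. By (14), for $r>0$,
$$U_{s,\ell}\big(G^0(\cdot/r)\big)=E[L_{s+(r\ell)^\gamma}\mid\mathcal F_s].$$
By (13), this is uniformly bounded in $L^p$ and converges to $L_t$ in $L^1$.

A finite positive combination of dilates of $G^0$ dominates $\mathbf 1_{[1,2]}$. Summing over dyadic intervals gives the norm bound.

In logarithmic coordinates, Wiener's theorem [Wi] states that the dilates of a function in $\mathcal W$ span a dense subspace if its Mellin transform has no zero on $i\mathbb R$. It applies to $G^0$ by Lemma 10. The norm bound extends the convergence from that subspace to all of $\mathcal W$. ∎

### 5.3 The effect of one split

Write $\Delta\varphi(u)=\sum_ja_j\varphi(u+y_j)$, and define
$$D(x,\mathbf s,u)=\sum_i\Delta f_{xs_i}(u)-\Delta f_x(u),\qquad G_u(x)=\frac1x\int D(x,\mathbf s,u)^2\,\nu(d\mathbf s).$$
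Fix $a$ with $H<a<\min(2H,\lfloor H\rfloor+1)$.

**Lemma 12.** We have $|D(x,\mathbf s,u)|\le Cx^{1-\gamma}(1\wedge x^{-\gamma a})$ and $\int_{\mathbb R}\|G_u\|_{\mathcal W}\,du<\infty$. Moreover
$$\frac1{\Phi'(0)}\int_{\mathbb R}\int_0^\infty G_u(x)\frac{dx}x\,du=\sigma^2,$$
with $\sigma^2$ as in Theorem 3, for a constant $\kappa\in(0,\infty)$ that does not depend on $\Delta$.

*Proof.* We have $x\partial_xf_x=g_x$, where $g(t)=(1-\gamma)f(t)-\gamma tf'(t)$ and $g_x$ is scaled like $f_x$. By Lemma 10, $f$ and $g$ are $C^a$ on $\mathbb R$, and all their derivatives decay rapidly at infinity. Hence
$$|\Delta f_x(u)|+|\Delta g_x(u)|\le CB_x(u),\qquad B_x(u)=x^{1-\gamma}(1\wedge x^{-\gamma a})\sum_j\Big(1+\frac{|u+y_j|}{x^\gamma}\Big)^{-2}.$$
For $x\le1$ this is the triangle inequality. For $x\ge1$ it is Taylor's formula, since $\Delta$ annihilates polynomials of degree at most $\lfloor a\rfloor$.

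As $s_1\ge1/d$, it follows that
$$|D(x,\mathbf s,u)|\le C(1-s_1)B_x(u)+C\sum_{i=2}^dB_{xs_i}(u).$$
This gives the first assertion, because $\gamma a<1-\gamma$. If $u\notin\{-y_j\}$, then $B_m(u)=O(m)$ as $m\to0$, so $G_u$ is continuous by dominated convergence.

For $x\in[N,2N]$, the bound $\bar\nu(y)\le Cy^{-\gamma}$ gives
$$G_u(x)\le\frac CN\sum_{m\le N}(N/m)^\gamma B_m(u)^2,$$
where $m,N\in2^{\mathbb Z}$. Also $\int B_m^2\,du\le Cm^{2-\gamma}(1\wedge m^{-2\gamma a})$. Summing first over $N\ge m$ gives
$$\int\|G_u\|_{\mathcal W}\,du\le C\sum_{m\in2^{\mathbb Z}}m^{1-\gamma}(1\wedge m^{-2\gamma a}).$$
This is finite because $a>H$.

Finally, the Fourier transform of $f_x$ is $x\hat f(x^\gamma\omega)$. Put
$$S(\omega)=\int\Big|\sum_is_i\hat f(s_i^\gamma\omega)-\hat f(\omega)\Big|^2d\nu.$$
Apply Plancherel's formula in $u$ and substitute $x'=x|\omega|^{1/\gamma}$. This gives the stated identity with
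$$\kappa=\frac1{2\pi\Phi'(0)}\int_0^\infty S(x^\gamma)\,dx.$$
This constant is finite by the bound just proved. It is positive because the probability densities $\sum_if_{s_i}$ and $f$ have different means. ∎

### 5.4 The central limit theorem

For $r>0$, the martingale $s\mapsto E[L_r\mid\mathcal F_s]$ is the compensated sum of its jumps. To see this, write it for $s<r$, using (14), as
$$\int\mu(dy)\,\varphi(x^y(s),r-s),\qquad\varphi(x,u)=f_x(u)/x,\quad\varphi(0,u)=0.$$
Here $x^y(s)$ is the mass of the component containing $y$, which is non-increasing in $s$. By Lemma 10, $\varphi$ is Lipschitz on $[0,1]\times[u_0,r]$ for every $u_0>0$. So the martingale has finite variation on $[0,r-u_0]$. It has no jump at $r$, since $L_r$ is $\mathcal F_{r-}$-measurable, and it is constant afterwards.

Now put
$$Y_\varepsilon=\varepsilon^{-H}\sum_ja_jL_{t+\varepsilon y_j},\qquad M_s=E[Y_\varepsilon\mid\mathcal F_s],\qquad\ell=\varepsilon^{1/\gamma},$$
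with $\varepsilon\le1$. Note that $\ell^{1-\gamma}=\varepsilon^{2H}$ and $\ell=\varepsilon^{1+2H}$.

A split $x\to x\mathbf s$ at height $s=t-\varepsilon u$ makes $M$ jump by $\varepsilon^HD(x/\ell,\mathbf s,u)$. Since $x\le1$, Lemma 12 bounds every jump by $C\varepsilon^{a-H}$. The same bound holds for $M_0=\varepsilon^H\Delta f_{1/\ell}(t/\varepsilon)$.

The splitting rates give the predictable bracket:
$$\langle M\rangle_\infty=\int_0^\infty ds\sum_ix_i(s)^{-\gamma}\varepsilon^{2H}\int D\Big(\frac{x_i(s)}\ell,\mathbf s,\frac{t-s}\varepsilon\Big)^2d\nu=\int_{-\infty}^{t/\varepsilon}U_{t-\varepsilon u,\ell}(G_u)\,du.\tag{15}$$
Lemmas 11 and 12 and dominated convergence show that, in $L^1$,
$$\langle M\rangle_\infty\to\sigma^2L_t,\qquad\langle M\rangle_s\to0\quad\text{for each }s<t.$$

The limiting variance is random, so we give the remaining argument. Fix $\omega\in\mathbb R$. Let $\mathfrak n$ be the compensator of the jump measure of $M$, and put
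$$A_s=\int_{[0,s]\times\mathbb R}(e^{i\omega z}-1-i\omega z)\,\mathfrak n(dr,dz).$$
Then $|A_s|\le\omega^2\langle M\rangle_s/2$. The jump bound gives $A_\infty\to-\omega^2\sigma^2L_t/2$ in probability.

Let $\mathcal E$ be the process $\exp(i\omega(M-M_0)-A)$, stopped when $\langle M\rangle$ reaches a level $R$. It is a martingale, bounded uniformly in $\varepsilon$. For $s<t$ we have $\mathcal E_s\to1$ in probability. Hence $E[V\mathcal E_\infty]\to EV$ for bounded $\mathcal F_s$-measurable $V$. By approximation, the same holds for bounded $\mathcal F_{t-}$-measurable $V$.

Take $V=\psi(L_t)e^{-\omega^2\sigma^2L_t/2}$, where $\psi$ is bounded with compact support. Choose $R>\max\{\sigma^2|x|:x\in\operatorname{supp}\psi\}$. The probability that $V\ne0$ and stopping occurs tends to zero. We obtain
$$E\big[\psi(L_t)e^{i\omega Y_\varepsilon}\big]\to E\big[\psi(L_t)e^{-\omega^2\sigma^2L_t/2}\big].$$
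This proves part 1.

### 5.5 Path properties

Take $\Delta$ to be the finite difference of order $\lfloor H\rfloor+1$. For $p\ge2$, Burkholder's inequality bounds $\|M_\infty-M_0\|_p$ by a constant times the sum of $\|\langle M\rangle_\infty\|_{p/2}^{1/2}$ and the jump bound. By (15) and Lemmas 11 and 12, $\|Y_\varepsilon\|_p\le C_p$ uniformly in $t\in\mathbb R$ and $\varepsilon\le1$.

The function $L$ has compact support. By Fubini's theorem and the description of Besov spaces by differences, $L\in B^{a'}_{p,p}(\mathbb R)$ almost surely for $0<a'<H$. The embedding $B^{a'}_{p,p}\subset C^{a'-1/p}$, with $p$ large, gives the asserted regularity.

Conversely, part 1 gives $P(L_t>0,\ Y_\varepsilon\to0)=0$ for each $t$, hence simultaneously for all rational $t$. But $Y_\varepsilon\to0$ if $L$ is $C^{a'}$ near $t$ with $a'>H$. It also does so if $H\le1$ and $L$ is differentiable at $t$. This proves part 2. By Fubini's theorem it also shows that, for $H\le1$, $L$ is not differentiable at almost every $t$ with $L_t>0$.

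Suppose now that $L$ is a semimartingale. If $1/2<H\le1$, its quadratic variation vanishes by part 2. It then has finite variation and is differentiable almost everywhere, which is a contradiction.

If $H<1/2$, part 1 and dominated convergence give, for all $T$ and $R$,
$$E\int_0^T\mathbf 1\big\{L_t>0,\ |L_{t+\varepsilon}-L_t|\le R\sqrt\varepsilon\big\}\,dt\to0.$$
So $\varepsilon^{-1}\int_0^T(L_{t+\varepsilon}-L_t)^2dt\to\infty$ in probability on the event $\{\int_0^TL_t\,dt>0\}$. For a continuous semimartingale this quantity converges in probability to the quadratic variation, which is finite. This contradiction proves part 3. ∎

## 6. Proof of Theorem 4

### 6.1 Sampling-consistent families

Throw $n$ balls independently into boxes with probabilities $\mathbf s$, and integrate against $\nu$. Condition on at least two boxes being occupied. The ranked box counts define the first split of the sampling-consistent family given by $\nu$ [HMPW].

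Normalise $\nu$ so that $\bar\nu(x)\sim x^{-\gamma}/\Gamma(1-\gamma)$. The conditioning event then has measure asymptotic to $n^\gamma$, and (S) holds [HM12, §2].

*Hypotheses (A) and (M).* Let $B$ be the number of balls outside box 1. For $i\ge2$ we have $s_i\le1/2$, so box $i$ receives at least $3n/4$ balls with probability at most $Cs_ie^{-cn}$. Hence, outside an event of measure $O(e^{-cn})$, we have $B/4\le K_n\le B$, and $K_n=B$ whenever $K_n\le n/4$.

Let $U$ be the $(k+1)$-th smallest of $n$ independent uniform variables. For $k\ge0$ with $n/(k+1)\to\infty$,
$$P(K_n>k)\sim n^{-\gamma}E\bar\nu(U)\sim\frac{n^{-\gamma}EU^{-\gamma}}{\Gamma(1-\gamma)}\sim\frac{\Gamma(k+1-\gamma)}{\Gamma(1-\gamma)\,k!}.$$
This proves (A) and (M), and settles the case of boundedly many fragments. The measures of the beta-splitting and Ford models are binary and have the required tails [HMPW, §5].

*Unbounded degrees.* By Jensen's inequality, (D) holds if $\int\sum_{i\ge2}s_i^{1-\theta}\,d\nu<\infty$.

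For (B), let $b\in(0,1)$, put $\Theta(\mathbf s)=\sum_{i\ge2}(s_i/(1-s_1))^b\ge1$, and suppose that
$$\int\Theta(\mathbf s)^r\,\mathbf 1_{1-s_1>x}\,d\nu\le C_rx^{-\gamma}\qquad(r\ge1,\ x>0).\tag{16}$$
Let $N_i$ be the box counts and $S=\sum_{i\ge2}N_i^b$. Then $\sum_{i\ge2}\Lambda_i^b\le S$.

Condition on $\mathbf s$ and $B\ge1$. Removing a ball from box $i$ lowers $S$ by at most $N_i^{b-1}\le1$, and these decrements sum to at most $S$. So $S$ is self-bounding, which gives $\log Ee^S\le(e-1)ES$ [BLM, Theorem 6.12]. Jensen's inequality gives $ES\le B^b\Theta(\mathbf s)$. Hence $\|S\|_r\le C_rB^b\Theta(\mathbf s)$.

For $k\le n$ it follows from (16) that
$$E[\Theta_n^r;K_n\ge k]\le Cn^{-\gamma}\int\Theta(\mathbf s)^r\Big(1\wedge\frac{n(1-s_1)}k\Big)d\nu+Cn^re^{-cn}\le C_rk^{-\gamma}.$$
Thus (16) with $b<1-\gamma$ implies (B).

### 6.2 The alpha-gamma model

Let $0<\gamma<\alpha<1$. By [CFW, Theorem 2], this family is sampling consistent, and $\nu$ is proportional to
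$$\Big(\gamma+(1-\alpha-\gamma)\sum_{i\ne j}s_is_j\Big)\mathrm{PD}^*_{\alpha,-\alpha-\gamma}(d\mathbf s).$$
The prefactor is bounded above and below, and tends to $\gamma$ as $s_1\to1$.

In size-biased order, the measure $\mathrm{PD}^*_{\alpha,-\alpha-\gamma}$ produces the masses $u,(1-u)P_1,(1-u)P_2,\dots$. Here $u$ has density proportional to $u^{-\alpha}(1-u)^{-1-\gamma}$, and $(P_i)$ is an independent $\mathrm{GEM}(\alpha,-\gamma)$ sequence. The set $\{u\le1/2\}$ has finite measure, so $\bar\nu(x)\sim cx^{-\gamma}$.

Stick-breaking gives $EP_i^q=O(i^{-q/\alpha})$ for every $q>0$. By Minkowski's inequality, $\Sigma=\sum_iP_i^b$ has all moments when $\alpha<b<1$.

On $\{s_1>1/2\}$, the size-biased pick $u$ equals $s_1$ with probability at least $1/2$, and then $\Theta(\mathbf s)=\Sigma$. On $\{s_1\le1/2\}$, we have $u\le1/2$ and $\Theta(\mathbf s)\le2(1+\Sigma)$. So (16) holds for every $b\in(\alpha,1)$.

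Since $b>\gamma$, (16) gives $\int\sum_{i\ge2}s_i^b\,d\nu<\infty$, and hence (D). If $\alpha+\gamma<1$, we may take $b<1-\gamma$, and (B) holds.

Finally, realise the trees $T_n$ as restrictions of one homogeneous fragmentation [HMPW]. At the branch point separating labels 1 and 2, the $i$-th largest frequency is asymptotic to $Ci^{-1/\alpha}$, with a random $C>0$. By Karlin's occupancy theorem [Ka], the number of these blocks containing exactly one of the first $n$ labels is asymptotic to $C'n^\alpha$, with $C'>0$. These blocks are leaves of $T_n$ at a common height. So $n^{\gamma-1}W_n\to\infty$ when $\alpha+\gamma>1$.

### 6.3 Cut-trees and $k$-ary trees

Both families have bounded degrees and satisfy (S); see [Pa, §5] and [HS].

For cut-trees of Cayley trees, Stirling's formula applied to the splitting law in [Pa, §5.2] gives
$$P(K_n=m)\sim\frac{m^{m-1}e^{-m}}{m!}\,(1-m/n)^{-3/2},$$
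uniformly for $1\le m<n/2$. A possible term at $m=n/2$ is $O(n^{-3/2})$. This gives (A) and (M) with $\gamma=1/2$.

For $k$-ary growing trees, put $\gamma=1/k$ and consider the path from the root to the original leaf. A bush on this path with $m$ internal vertices, including its vertex on the path, has $km-1$ edges off the path. So the bushes form an ordered Chinese restaurant process with parameters $(\gamma,\gamma)$. By the decrement formula recalled in [CFW, §2.3], the first bush has size $m$ with probability
$$\binom nm\frac{\gamma\,\Gamma(m-\gamma)\,\Gamma(n-m+\gamma)}{\Gamma(1-\gamma)\,\Gamma(n+\gamma)}.$$
Uniformly for $m\le n/2$, this is asymptotic to
$$\frac{\gamma\,\Gamma(m-\gamma)}{\Gamma(1-\gamma)\,m!}\,(1-m/n)^{\gamma-1},$$
and in that range $K_n=m$. The values $m>n/2$ have total probability $O(n^{-\gamma})$. This gives (A) and (M). ∎

## References

* [Al91] D. Aldous, The continuum random tree II: an overview, in *Stochastic Analysis*, Cambridge University Press, 1991.
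* [Al96] D. Aldous, Probability distributions on cladograms, in *Random Discrete Structures*, Springer, 1996.
* [AU] O. Angtuncio and G. Uribe Bravo, On the profile of trees with a given degree sequence, arXiv:2008.12242.
* [BH] M. Barlow and B. Hambly, Parabolic Harnack inequality and local limit theorem for percolation clusters, *Electron. J. Probab.* 14 (2009).
* [Be] J. Bertoin, Self-similar fragmentations, *Ann. Inst. H. Poincaré Probab. Statist.* 38 (2002).
* [BCR] J. Bertoin, N. Curien and A. Riera, Self-similar Markov trees and scaling limits, arXiv:2407.07888.
* [BY] J. Bertoin and M. Yor, On subordinators, self-similar Markov processes and some factorizations of the exponential variable, *Electron. Commun. Probab.* 6 (2001).
* [BLM] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
* [CPY] P. Carmona, F. Petit and M. Yor, On the distribution and asymptotic results for exponential functionals of Lévy processes, in *Exponential Functionals and Principal Values Related to Brownian Motion*, 1997.
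* [CFW] B. Chen, D. Ford and M. Winkel, A new family of Markov branching trees: the alpha-gamma model, *Electron. J. Probab.* 14 (2009).
* [CMS] Y. Chorbadzhiyska, M. Minchev and M. Savov, Asymptotics for beta-splitting trees via homogeneous fragmentations and meromorphic potential theory, arXiv:2608.18320.
* [DG97] M. Drmota and B. Gittenberger, On the profile of random trees, *Random Structures Algorithms* 10 (1997).
* [DG10] M. Drmota and B. Gittenberger, The shape of unlabeled rooted random trees, *European J. Combin.* 31 (2010).
* [Ge] F. Ged, Profile of a self-similar growth-fragmentation, arXiv:1709.03610.
* [Ha] B. Haas, Regularity of formation of dust in self-similar fragmentations, *Ann. Inst. H. Poincaré Probab. Statist.* 40 (2004).
* [HM11] B. Haas and G. Miermont, Self-similar scaling limits of non-increasing Markov chains, *Bernoulli* 17 (2011).
* [HM12] B. Haas and G. Miermont, Scaling limits of Markov branching trees with applications to Galton–Watson and random unordered trees, *Ann. Probab.* 40 (2012).
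* [HMPW] B. Haas, G. Miermont, J. Pitman and M. Winkel, Continuum tree asymptotics of discrete fragmentations and applications to phylogenetic models, *Ann. Probab.* 36 (2008).
* [HS] B. Haas and R. Stephenson, Scaling limits of $k$-ary growing trees, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015).
* [Ka] S. Karlin, Central limit theorems for certain infinite urn schemes, *J. Math. Mech.* 17 (1967).
* [Ke] G. Kersting, On the height profile of a conditioned Galton–Watson tree, arXiv:1101.3656.
* [Li] T. Lindvall, *Lectures on the Coupling Method*, Wiley, 1992.
* [Pa] C. Pagnard, Local limits of Markov branching trees and their volume growth, arXiv:1608.06968.
* [PS] P. Patie and M. Savov, Bernstein-gamma functions and exponential functionals of Lévy processes, *Electron. J. Probab.* 23 (2018).
* [Pi] J. Pitman, The SDE solved by local times of a Brownian excursion or bridge derived from the height profile of a random tree or forest, *Ann. Probab.* 27 (1999).
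* [Wi] N. Wiener, Tauberian theorems, *Ann. of Math.* 33 (1932).
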